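\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\FVL}{\operatorname{FVL}}
\newcommand{\Fp}{\operatorname{FBL}^{(p)}}
\newcommand{\Finf}{\operatorname{FBL}^{(\infty)}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\R}{\mathbb{R}}
\begin{document}

\title{The isomorphism problem for free AM-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the free AM-space $\Finf[E]$ is the same Banach lattice, up to
lattice isometry, for every separable infinite-dimensional Banach space $E$.
Oikhberg, Taylor, Tradacete and Troitsky \cite{OTTT} had obtained this for
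spaces with a monotone finite-dimensional decomposition. Our result settles the
case $p=\infty$ of their isomorphism problem for separable spaces, and it
amounts to a homogeneous version of Keller's theorem. We also show that
separability is essential: for every $1\leq p\leq\infty$, two spaces with
uncountable symmetric bases have lattice isomorphic free $p$-convex Banach
lattices if and only if they are isomorphic.
\end{abstract}

\section{Introduction}

Free Banach lattices were introduced over sets by de Pagter and Wickstead
\cite{dPW} and over Banach spaces by Avil\'{e}s, Rodr\'{\i}guez and Tradacete
\cite{ART}. The construction was extended in \cite{JLTTT} to the scale of free
$p$-convex Banach lattices $\Fp[E]$, $1\leq p\leq\infty$, whose endpoint
$\Finf[E]$ is the free AM-space over $E$. A basic question about any free object
is how much it remembers of its generator. Here it takes the form of the
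\emph{isomorphism problem}, to which Oikhberg, Taylor, Tradacete and Troitsky
devote Section 10 of \cite{OTTT} (see also \cite{LT}): when are $\Fp[E]$ and
$\Fp[F]$ lattice isomorphic, or lattice isometric? For finite $p$ they show that
a lattice isometry comes from a linear isometry between $E$ and $F$ when the
duals are smooth. For $p=\infty$ they find the opposite behaviour: all
infinite-dimensional spaces with a monotone finite-dimensional decomposition
have lattice isometric free AM-spaces. To our knowledge this is the best result
available. It leaves open whether $\Finf$ can distinguish between separable
infinite-dimensional spaces at all. In particular, it gives no information, even
up to isomorphism, on spaces failing the approximation property.

The purpose of this paper is to answer that question. For separable $E$, we
prove that the dimension of $E$ is a complete invariant of $\Finf[E]$, both for
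lattice isometry and for lattice isomorphism. As observed in \cite{OTTT}, the
corresponding fact for the free \emph{unital} AM-space $C(B_{E^*})$ follows from
Keller's theorem \cite{Keller}, by which the dual balls of any two separable
infinite-dimensional spaces are weak* homeomorphic. What we have to show is that
the homeomorphism can be chosen positively homogeneous, and hence norm
preserving, although the norm is not weak* continuous.

We share our setting with the work of Azouzi and Dhifaoui \cite{AD} on order
denseness, which was continued in \cite{PT}. They regard the elements of
$\Fp[E]$ as functions continuous for the bounded weak* topology, and they
exploit the following contrast. An element of the free vector lattice $\FVL[E]$
depends only on a finite-dimensional subspace of $E$. On the other hand,
summable corrections along an increasing chain of such subspaces produce
elements of $\Fp[E]$ that depend on the whole chain. We use limits of a similar kind to
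construct a new space of free generators, isometric to $\ell_2$, inside
$\Finf[E]$. We use finite dependence to show that nothing of this kind is possible
for spaces with an uncountable symmetric basis.

Two classical ideas from topology also enter the proof. Taking the increments of
the norms $\|x^*|_{E_n}\|$ as coordinates goes back to the work of Kadec and Klee
on homeomorphisms of Banach spaces (see \cite{BP,Klee}). This method suffices
when $E$ is smooth, and so, after renorming, for the isomorphic part of our
theorem. To reach arbitrary norms we combine it with almost commuting diagrams,
in the manner of Brown \cite{Brown}. A related result, for the supremum norm and
the $\ell_q$-norms on $\R^{\mathbb N}$, is the topological equivalence of norms
proved by Dijkstra and van Mill \cite{DvM}.

Section 2 fixes the notation and translates the problem into one about maps
between dual spaces. Section 3 contains the results. We begin with the main
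theorem and extend it to unconditional sums of separable spaces. We then turn to
uncountable symmetric sums, for which the free AM-space forgets the geometry of
the summands but remembers the outer space. This gives a positive answer to the
isomorphism problem, for every $p\in[1,\infty]$, within the class of spaces with
an uncountable symmetric basis. Finally, we show that $\Fp[L_q(\mu)]$ determines
$q\in(1,\infty)$ whenever $L_q(\mu)$ is nonseparable. We do not attempt a
classification of all nonseparable free AM-spaces. Unexplained terminology can
be found in \cite{AK,AB}.

\section{Preliminaries}

\textbf{Free Banach lattices. }All spaces are real. For a Banach space $E$, let
$H[E]$ be the vector lattice of positively homogeneous functions from $E^*$ to
$\R$. Each $x\in E$ defines $\delta_x\in H[E]$ by $\delta_x(u)=u(x)$, and
$\FVL[E]$ is the vector sublattice generated by these functions. For
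$1\leq p<\infty$ put
\[
\|f\|_{\Fp[E]}=\sup\Big\{\Big(\sum_{k=1}^n|f(u_k)|^p\Big)^{1/p}:
n\in\mathbb N,\ \sup_{x\in B_E}\sum_{k=1}^n|u_k(x)|^p\leq1\Big\},
\]
and put $\|f\|_{\Finf[E]}=\sup_{u\in B_{E^*}}|f(u)|$. Then $\Fp[E]$ is the closure
of $\FVL[E]$ in the Banach lattice of those $f\in H[E]$ whose norm is finite.
The map $x\mapsto\delta_x$ is a linear isometry, and $E$ and $\Fp[E]$ have the
same density character. Since $|f(u)|\leq\|f\|_{\Fp[E]}\|u\|$, we have
$\Fp[E]\subseteq\Finf[E]$. By \cite[Proposition 2.2]{OTTT},
\begin{equation}\label{rep}
\Finf[E]=\{f\in H[E]: f\text{ is weak* continuous on }B_{E^*}\}.
\end{equation}

We need the finite dependence used in \cite{AD} in a quantitative form. For
every $g\in\FVL[E]$ there are $z_1,\dots,z_m\in E$ such that
\begin{equation}\label{finite}
|g(u)-g(v)|\leq\sum_{k=1}^m|(u-v)(z_k)|\qquad(u,v\in E^*).
\end{equation}
Indeed, the functions satisfying such an estimate form a vector lattice which
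contains every $\delta_x$.

\medskip
\textbf{Bounded weak* topology. }This is the finest topology on $E^*$ that
agrees with the weak* topology on bounded sets. Thus \eqref{rep} says that
$\Finf[E]$ consists of the bounded weak* continuous members of $H[E]$. We call a
map $\Phi:E^*\to F^*$ \emph{admissible} if it is positively homogeneous, bounded
on $B_{E^*}$, and weak* to weak* continuous on $B_{E^*}$. Such a map is
continuous for the bounded weak* topologies.

A bounded family $(u_\gamma)_{\gamma\in\Gamma}$ in $E^*$ is called \emph{weak*
null} if $(u_\gamma(x))_\gamma\in c_0(\Gamma)$ for every $x\in E$. Equivalently,
each weak* neighbourhood of $0$ contains $u_\gamma$ for all but finitely many
$\gamma$. Admissible maps send weak* null families to weak* null families.

The description of lattice homomorphisms as composition operators is known (see
\cite[Section 10]{OTTT} and \cite{LT}). We include the short argument.

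\begin{lemma}\label{comp}
Let $E$ and $F$ be Banach spaces and $p\in[1,\infty]$.
\begin{enumerate}
\item[(i)] For every lattice homomorphism $T:\Fp[F]\to\Fp[E]$ there is an
admissible map $\Phi_T:E^*\to F^*$ such that $Tf=f\circ\Phi_T$ and
$\|\Phi_Tu\|\leq\|T\|\|u\|$ for all $f$ and $u$. If $T$ is a lattice
isomorphism, then $\Phi_T$ is bijective with inverse $\Phi_{T^{-1}}$.
\item[(ii)] If $\Phi:E^*\to F^*$ is a norm preserving admissible bijection, then
so is $\Phi^{-1}$, and $f\mapsto f\circ\Phi$ is a lattice isometry from
$\Finf[F]$ onto $\Finf[E]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $(\Phi_Tu)(y)=(T\delta_y)(u)$ for $u\in E^*$ and $y\in F$. This expression
is linear in $y$ and bounded by $\|T\|\|u\|\|y\|$. As a function of $u$ it is
positively homogeneous and weak* continuous on $B_{E^*}$. So $\Phi_T$ is
admissible. For fixed $u$, the continuous lattice homomorphisms
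$f\mapsto(Tf)(u)$ and $f\mapsto f(\Phi_Tu)$ agree on the generators, and hence
everywhere. The last assertion follows by applying $TT^{-1}$ and $T^{-1}T$ to the
generators.

(ii) The map $\Phi$ restricts to a continuous bijection between the compact
Hausdorff spaces $B_{E^*}$ and $B_{F^*}$, which is therefore a homeomorphism. Now
use \eqref{rep}.
\end{proof}

A homeomorphism between dual balls cannot in general be made homogeneous by
rescaling, as the Mazur map shows.

\begin{example}\label{mazur}
Let $\Gamma$ be an infinite set and $1<r<\infty$, $r\neq2$. The map
$Mu=\sgn(u)|u|^{r/2}$ is a weak homeomorphism from $B_{\ell_r(\Gamma)}$ onto
$B_{\ell_2(\Gamma)}$, because on these balls the weak topology is that of
coordinatewise convergence. The positively homogeneous map that agrees with $M$
on the sphere is $\widetilde Mu=\|u\|^{1-r/2}Mu$, and it is not admissible.
Indeed, for a sequence $(e_n)$ of distinct unit vectors of the canonical basis,
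$e_1+e_n\to e_1$ weakly, whereas
$\widetilde M(e_1+e_n)\to2^{1/r-1/2}e_1\neq\widetilde Me_1$ weakly.
\end{example}

\section{Classification}

Our main result is Theorem \ref{Main}, which classifies the free AM-spaces over
separable Banach spaces. Its proof adds one dimension at a time, by means of the
next lemma. Let us call a map between finite-dimensional normed spaces a
\emph{normalized homeomorphism} if it is a norm preserving, positively
homogeneous, continuous bijection. By compactness of closed balls, the inverse
of such a map is again a normalized homeomorphism.

\begin{lemma}\label{lift}
Let $X$ and $Y$ be finite-dimensional normed spaces with $\dim X=\dim Y+1$, let
$\pi:X\to Y$ be a linear map with $\pi(B_X)=B_Y$, and let $\varepsilon>0$. Then
there is a normalized homeomorphism $k=(k_1,k_2):X\to Y\oplus_2\R$ such that
\[
\|k_1(x)-\pi x\|\leq\varepsilon\|x\|\qquad(x\in X).
\]
\end{lemma}

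The error cannot be removed. If $k_1=\pi$, then each point of the unit sphere of
$Y$ has exactly one preimage in $B_X$, and this already fails for a coordinate
projection of $\ell_\infty^2$.

\medskip
\begin{proof}
We may assume that $\varepsilon\leq1/2$, that $X=Y\times\R$ as a vector space, and
that $\pi(y,t)=y$. The hypothesis gives $\min_t\|(y,t)\|=\|y\|$. Choose $\eta>0$
such that $\eta t^2\leq\varepsilon\|(y,t)\|^2$ on $X$, and put
\[
Q(y,t)=\|(y,t)\|^2+\eta t^2 .
\]
For fixed $y$, the function $Q(y,\cdot)$ is strictly convex and tends to infinity
at $\pm\infty$. So it attains its minimum $m(y)$ at a single point $c(y)$. We have
\begin{equation}\label{Q}
\|x\|^2\leq Q(x)\leq(1+\varepsilon)\|x\|^2,\qquad
\|y\|^2\leq m(y)\leq(1+\varepsilon)\|y\|^2 .
\end{equation}
The function $c$ is positively homogeneous by uniqueness. It is also continuous.
Indeed, if $y_i\to y$, then $(c(y_i))$ is bounded because
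$\eta c(y_i)^2\leq Q(y_i,0)$, and each of its cluster points minimizes
$Q(y,\cdot)$. Hence $m$ is continuous too.

Define
\[
s(y,t)=\sgn(t-c(y))\sqrt{Q(y,t)-m(y)},\qquad g(y,t)=(y,s(y,t)).
\]
The function $s$ is positively homogeneous, and it is continuous because the
square root vanishes where $t=c(y)$. By strict convexity, $s(y,\cdot)$ is an
increasing bijection of $\R$ for every $y$. Thus $g:X\to Y\oplus_2\R$ is a
continuous, positively homogeneous bijection. For $x=(y,t)$ we have
$\|g(x)\|^2=Q(x)-(m(y)-\|y\|^2)$. So \eqref{Q} and $\|y\|\leq\|x\|$ give
\[
(1-\varepsilon)\|x\|^2\leq\|g(x)\|^2\leq(1+\varepsilon)\|x\|^2 .
\]

Put $k(0)=0$ and $k(x)=\|x\|\,g(x)/\|g(x)\|$ for $x\neq0$. This map is norm
preserving, positively homogeneous and continuous. It is bijective, since for
$z\neq0$ the only solution of $k(x)=z$ is the positive multiple of $g^{-1}(z)$
whose norm is $\|z\|$. Finally, as $\varepsilon\leq1/2$,
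\[
1-\varepsilon\leq(1+\varepsilon)^{-1/2}\leq\frac{\|x\|}{\|g(x)\|}
\leq(1-\varepsilon)^{-1/2}\leq1+\varepsilon
\]
for $x\neq0$. Therefore
$\|k_1(x)-y\|\leq\varepsilon\|y\|\leq\varepsilon\|x\|$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{Main}
For separable Banach spaces $E$ and $F$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\Finf[E]$ and $\Finf[F]$ are lattice isometric.
\item[(ii)] $\Finf[E]$ and $\Finf[F]$ are lattice isomorphic.
\item[(iii)] $E$ and $F$ have the same finite dimension, or both are
infinite-dimensional.
\item[(iv)] There is a norm preserving, positively homogeneous bijection from
$E^*$ onto $F^*$ which is a weak* homeomorphism from $B_{E^*}$ onto $B_{F^*}$.
\end{enumerate}
In particular, $\Finf[E]$ is lattice isometric to $\Finf[\ell_2]$ for every
separable infinite-dimensional Banach space $E$.
\end{theorem}

\begin{proof}
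Lemma \ref{comp} gives (iv)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial.
Assume (ii), and suppose that $\dim F=n<\dim E$ with $n$ finite. By Lemma
\ref{comp} there is an admissible bijection $E^*\to F^*$. It maps the unit ball
of an $(n+1)$-dimensional subspace of $E^*$ continuously and injectively into an
$n$-dimensional space, which contradicts invariance of domain. By symmetry we
obtain (iii). It remains to prove (iii)$\Rightarrow$(iv).

\textbf{Finite-dimensional case.} Take a linear bijection $S:E^*\to F^*$ and send
$0$ to $0$ and $u\neq0$ to $\|u\|Su/\|Su\|$.

\textbf{Infinite-dimensional case.} It is enough to treat $F=\ell_2$, which we
identify with its dual. Let $P_n$ be the orthogonal projection of $\ell_2$ onto
the span $\ell_2^n$ of the first $n$ unit vectors. Choose subspaces
$E_1\subseteq E_2\subseteq\cdots$ of $E$ with $\dim E_n=n$ and dense union, and
let
\[
r_n:E^*\to E_n^*,\qquad\pi_n:E_{n+1}^*\to E_n^*
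\]
be the restriction maps. By the Hahn--Banach theorem,
$\pi_n(B_{E_{n+1}^*})=B_{E_n^*}$.

\textbf{Claim.} There are normalized homeomorphisms $h_n:E_n^*\to\ell_2^n$ and
numbers $\varepsilon_n>0$, with $\varepsilon_{n+1}\leq\varepsilon_n/2$, such that
for every $n$:
\begin{enumerate}
\item[(a)] each of $h_n$ and $h_n^{-1}$ sends any two points of the unit ball at
distance at most $2\varepsilon_n$ to points at distance at most $1/n$;
\item[(b)] $\|P_nh_{n+1}x-h_n\pi_nx\|\leq\varepsilon_n\|x\|$ for all
$x\in E_{n+1}^*$;
\item[(c)] $\|\pi_nh_{n+1}^{-1}z-h_n^{-1}P_nz\|\leq\varepsilon_n\|z\|$ for all
$z\in\ell_2^{n+1}$.
\end{enumerate}

Let $h_1$ be a linear isometry, and suppose that $h_n$ has been constructed. By
uniform continuity we can choose $\varepsilon_n$ satisfying (a), with
$\varepsilon_n\leq\varepsilon_{n-1}/2$ if $n>1$. Next choose
$\varepsilon\in(0,\varepsilon_n]$ such that
$\|h_ny-h_ny'\|\leq\varepsilon_n$ whenever $y,y'\in B_{E_n^*}$ and
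$\|y-y'\|\leq\varepsilon$. Let $k$ be given by Lemma \ref{lift} for $\pi_n$ and
$\varepsilon$, and define
\[
h_{n+1}x=(h_n(k_1(x)),k_2(x))\in\ell_2^n\oplus_2\R=\ell_2^{n+1}.
\]
This is a normalized homeomorphism, and $P_nh_{n+1}=h_nk_1$. If $\|x\|\leq1$, then
$k_1(x)$ and $\pi_nx$ are points of $B_{E_n^*}$ at distance at most $\varepsilon$.
So (b) follows by homogeneity. If $z=h_{n+1}x$, then
\[
\|\pi_nh_{n+1}^{-1}z-h_n^{-1}P_nz\|=\|\pi_nx-k_1(x)\|
\leq\varepsilon\|x\|\leq\varepsilon_n\|z\|.
\]
This is (c), and the claim is proved.

We now pass to the limit. For $u\in E^*$ and $n\geq m$, condition (b) gives
\[
\|P_mh_{n+1}r_{n+1}u-P_mh_nr_nu\|\leq\varepsilon_n\|u\|.
\]
Since $\sum_{n\geq m}\varepsilon_n\leq2\varepsilon_m$, the limit
$\varphi_m(u)=\lim_nP_mh_nr_nu$ exists, uniformly on $B_{E^*}$. The map
$\varphi_m$ is positively homogeneous and weak* continuous on $B_{E^*}$.
Moreover $\|\varphi_m(u)\|\leq\|u\|$ and $P_m\varphi_{m+1}=\varphi_m$. Hence there
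is a unique $\Phi u\in\ell_2$ with $P_m\Phi u=\varphi_m(u)$ for all $m$, and
\begin{equation}\label{Phi}
\|\Phi u\|\leq\|u\|,\qquad\|P_m\Phi u-h_mr_mu\|\leq2\varepsilon_m\|u\|.
\end{equation}
On bounded subsets of $\ell_2$, weak convergence is coordinatewise convergence.
So $\Phi$ is admissible.

In the same way, (c) shows that for $z\in\ell_2$ the limit
\[
\psi_m(z)=\lim_n\,(h_n^{-1}P_nz)|_{E_m}
\]
exists in $E_m^*$. The functionals $\psi_m(z)$ extend one another and have norm at
most $\|z\|$. They therefore define an element $\Psi z\in E^*$, and
\begin{equation}\label{Psi}
\|\Psi z\|\leq\|z\|,\qquad\|r_m\Psi z-h_m^{-1}P_mz\|\leq2\varepsilon_m\|z\|.
\end{equation}
The map $\Psi$ is positively homogeneous.

Let $u\in B_{E^*}$. By \eqref{Phi}, the points $P_m\Phi u$ and $h_mr_mu$ lie in the
unit ball of $\ell_2^m$, at distance at most $2\varepsilon_m$. Using \eqref{Psi}
and (a) we get
\begin{align*}
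\|r_m(\Psi\Phi u-u)\|
&\leq\|r_m\Psi\Phi u-h_m^{-1}P_m\Phi u\|
+\|h_m^{-1}P_m\Phi u-h_m^{-1}h_mr_mu\|\\
&\leq2\varepsilon_m+1/m .
\end{align*}
The left side increases to $\|\Psi\Phi u-u\|$, so $\Psi\Phi u=u$. Similarly, for
$z\in B_{\ell_2}$,
\begin{align*}
\|P_m(\Phi\Psi z-z)\|
&\leq\|P_m\Phi\Psi z-h_mr_m\Psi z\|+\|h_mr_m\Psi z-h_mh_m^{-1}P_mz\|\\
&\leq2\varepsilon_m+1/m ,
\end{align*}
so $\Phi\Psi z=z$. By homogeneity, $\Phi$ and $\Psi$ are mutually inverse. Neither
of them increases norms, and so both preserve norms. Lemma \ref{comp}(ii) now
gives (iv).
\end{proof}

Thus the free AM-space of a separable infinite-dimensional space has all the
symmetries of Hilbert space, whatever the isometries of the space itself may be.

\begin{corollary}
Let $E$ be a separable Banach space and let $u,v\in E^*$ have norm one. Then there
is a surjective lattice isometry $T$ of $\Finf[E]$ such that $(Tf)(u)=f(v)$ for
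all $f$.
\end{corollary}

\begin{proof}
Let $\Phi$ be as in Theorem \ref{Main}(iv), with $F$ a Hilbert space. Choose an
orthogonal operator $O$ with $O\Phi u=\Phi v$, and put
$Tf=f\circ\Phi^{-1}\circ O\circ\Phi$.
\end{proof}

Because the maps in Theorem \ref{Main} preserve norms, they can be assembled over
any index set. Let $U$ be a Banach space with a normalized $1$-unconditional
basis $(e_\gamma)_{\gamma\in\Gamma}$, and let $(X_\gamma)_{\gamma\in\Gamma}$ be
nonzero Banach spaces. We write $(\sum X_\gamma)_U$ for the completion of the
space of finitely supported families $(x_\gamma)$, $x_\gamma\in X_\gamma$, under
the norm $\big\|\sum\|x_\gamma\|e_\gamma\big\|_U$. Its dual consists of the
families $u=(u_\gamma)$, $u_\gamma\in X_\gamma^*$, for which
\begin{equation}\label{dual}
\|u\|=\sup\Big\{\sum_\gamma|b_\gamma|\,\|u_\gamma\|:
(b_\gamma)\text{ finitely supported},\
\Big\|\sum_\gamma b_\gamma e_\gamma\Big\|_U\leq1\Big\}
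\end{equation}
is finite.

\begin{proposition}\label{sums}
If every $X_\gamma$ is separable and infinite-dimensional, then
$\Finf[(\sum X_\gamma)_U]$ is lattice isometric to $\Finf[(\sum\ell_2)_U]$.
\end{proposition}

\begin{proof}
Take $\Phi_\gamma:X_\gamma^*\to\ell_2$ as in Theorem \ref{Main}(iv), and put
$\Phi u=(\Phi_\gamma u_\gamma)_\gamma$. By \eqref{dual}, this is a norm preserving,
positively homogeneous bijection between the two duals. On bounded sets their
weak* topologies are the products of the weak* topologies of the coordinates. So
$\Phi$ is admissible, and Lemma \ref{comp}(ii) applies.
\end{proof}

When $\Gamma$ is countable, Theorem \ref{Main} shows that the outer space $U$ is
forgotten as well. For uncountable $\Gamma$ this is no longer true. The reason is
the next lemma, which combines the finite dependence \eqref{finite} with a
standard free set argument.

\begin{lemma}\label{free}
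Let $\Gamma$ be uncountable, let $(u_\gamma)_{\gamma\in\Gamma}$ be a weak* null
family in $E^*$, and let $f_\gamma\in\Finf[E]$ for $\gamma\in\Gamma$. For every
$n\in\mathbb N$ and $\varepsilon>0$ there are distinct
$\gamma_1,\dots,\gamma_n\in\Gamma$ such that
\[
\Big|f_{\gamma_j}\Big(\sum_{i=1}^na_iu_{\gamma_i}\Big)
-f_{\gamma_j}(a_ju_{\gamma_j})\Big|\leq\varepsilon
\]
for all $j\leq n$ and all $a_1,\dots,a_n\in[-1,1]$.
\end{lemma}

\begin{proof}
Let $K>0$ bound the norms of the $u_\gamma$. For each $\gamma$ choose
$g_\gamma\in\FVL[E]$ with
$\|f_\gamma-g_\gamma\|_{\Finf[E]}\leq\varepsilon/(3nK)$, and let
$(z_{\gamma,k})_k$ be a finite family as in \eqref{finite} for $g_\gamma$. The set
\[
S_\gamma=\{\gamma\}\cup\Big\{\beta\in\Gamma:
\sum_k|u_\beta(z_{\gamma,k})|>\frac{\varepsilon}{3n}\Big\}
\]
is finite, because $(u_\beta)$ is weak* null. As $\Gamma$ is uncountable, there is
an integer $d$ such that $|S_\gamma|\leq d$ for infinitely many $\gamma$. Fix
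$N>dn^2$ such indices, and pick $\gamma_1,\dots,\gamma_n$ among them independently
and uniformly at random. For $i\neq j$, the event $\gamma_i\in S_{\gamma_j}$ has
probability at most $d/N$. So for some choice none of these events occurs. In
particular, the chosen indices are distinct.

Let $u=\sum_ia_iu_{\gamma_i}$ with $|a_i|\leq1$. By \eqref{finite},
\[
|g_{\gamma_j}(u)-g_{\gamma_j}(a_ju_{\gamma_j})|
\leq\sum_{i\neq j}\sum_k|u_{\gamma_i}(z_{\gamma_j,k})|\leq\varepsilon/3 .
\]
Both $u$ and $a_ju_{\gamma_j}$ have norm at most $nK$, so at each of these points
$f_{\gamma_j}$ and $g_{\gamma_j}$ differ by at most $\varepsilon/3$.
\end{proof}

By a \emph{symmetric basis} of $U$ we mean a normalized $1$-unconditional basis
such that every permutation of the index set induces an isometry. For
$b\in\R^n$ we may then write $\|b\|_U=\|\sum_jb_je_{\gamma_j}\|_U$, where
$\gamma_1,\dots,\gamma_n$ are any distinct indices. Symmetric bases of $U$ and $V$
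are \emph{equivalent} if their index sets have the same cardinality and the norms
$\|\cdot\|_U$ and $\|\cdot\|_V$ are equivalent on $\R^n$, uniformly in $n$.

\begin{theorem}\label{rigid}
Let $U$ and $V$ have symmetric bases indexed by uncountable sets $\Gamma$ and
$\Lambda$. Let $E=(\sum X_\gamma)_U$ and $F=(\sum Y_\lambda)_V$, where all the
summands are nonzero and separable.
\begin{enumerate}
\item[(i)] If $\Fp[E]$ and $\Fp[F]$ are lattice isomorphic for some
$p\in[1,\infty]$, then the bases of $U$ and $V$ are equivalent.
\item[(ii)] If the bases are equivalent and all the summands are
infinite-dimensional, then $\Finf[E]$ and $\Finf[F]$ are lattice isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Comparing density characters gives $|\Gamma|=|\Lambda|$. Let
$T:\Fp[F]\to\Fp[E]$ be a lattice isomorphism and put $\Phi=\Phi_T$. For each
$\gamma$ choose $u_\gamma\in X_\gamma^*\subseteq E^*$ of norm one. The family
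$(u_\gamma)$ is weak* null, and hence so is the family $w_\gamma=\Phi u_\gamma$.
Since $w_\gamma\neq0$, there are $\lambda(\gamma)\in\Lambda$ and a unit vector
$y_\gamma\in Y_{\lambda(\gamma)}$ with $w_\gamma(y_\gamma)>0$.

At any given vector of $F$, only countably many $w_\gamma$ are nonzero. As
$Y_\lambda$ is separable, all but countably many $w_\gamma$ vanish on $Y_\lambda$.
Thus $\gamma\mapsto\lambda(\gamma)$ has countable fibres. We can therefore find
$c>0$ and an uncountable set $\Gamma_0\subseteq\Gamma$ on which this map is
injective and $w_\gamma(y_\gamma)\geq c$.

Fix $b\in\R^n$ with nonnegative entries. By the Hahn--Banach theorem and
$1$-unconditionality, there is $a\in[0,1]^n$ such that
\[
\sum_ja_jb_j=\|b\|_U,\qquad\sum_ja_j|t_j|\leq\|t\|_U\quad(t\in\R^n).
\]
Given $\varepsilon>0$, apply Lemma \ref{free} on $\Gamma_0$ to the functions
$f_\gamma=T\delta_{y_\gamma}=\delta_{y_\gamma}\circ\Phi$. Put
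$u=\sum_ja_ju_{\gamma_j}$ and $y=\sum_jb_jy_{\gamma_j}$. Then $\|u\|\leq1$ by
\eqref{dual}, and $\|y\|=\|b\|_V$ because the indices $\lambda(\gamma_j)$ are
distinct. By positive homogeneity, $f_{\gamma_j}(a_ju_{\gamma_j})\geq ca_j$. Hence
\[
\|T\|\,\|b\|_V\geq(\Phi u)(y)=\sum_jb_jf_{\gamma_j}(u)
\geq c\|b\|_U-\varepsilon\sum_jb_j .
\]
Letting $\varepsilon\to0$ gives $c\|b\|_U\leq\|T\|\,\|b\|_V$, where $c$ depends on
neither $n$ nor $b$. By unconditionality this holds for all $b\in\R^n$. Exchanging
$E$ and $F$ gives the reverse estimate.

(ii) The spaces $(\sum\ell_2)_U$ and $(\sum\ell_2)_V$ are isomorphic. An
isomorphism of Banach spaces induces, by composition with its adjoint, a lattice
isomorphism of their free $p$-convex Banach lattices for every $p$. It remains to
apply Proposition \ref{sums}.
\end{proof}

Taking one-dimensional summands, we obtain the following.

\begin{corollary}\label{symm}
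Let $U$ and $V$ be Banach spaces with uncountable symmetric bases, and let
$p\in[1,\infty]$. Then $\Fp[U]$ and $\Fp[V]$ are lattice isomorphic if and only if
$U$ and $V$ are isomorphic.
\end{corollary}

For instance, the lattices $\Finf[\ell_q(\Gamma)]$, $1<q<\infty$, are all lattice
isometric when $\Gamma$ is countable, while no two of them are lattice isomorphic
when $\Gamma$ is uncountable. Keller's theorem itself is known to fail in the
nonseparable setting \cite{Aviles}, but that is not the obstruction here. By
Example \ref{mazur}, the dual balls of all these spaces are weak* homeomorphic,
so their free unital AM-spaces coincide.

We finish with a result which covers finite measures as well, and in which
nothing is assumed about the second space. Recall that if $F$ has type $s$, then
there is a constant $K$ such that any $y_1,\dots,y_n\in B_F$ admit signs
$\sigma_j=\pm1$ with $\|\sum_j\sigma_jy_j\|\leq Kn^{1/s}$. Changing all the signs
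if necessary, we may assume that at least half of them are positive. Recall also
that $L_r(\nu)$ has type $\min(2,r)$ for $1<r<\infty$ (see
\cite[Chapter 6]{AK}). We write $q'$ for the exponent conjugate to $q$.

\begin{proposition}
Let $1<q<\infty$ and $p\in[1,\infty]$, and suppose that $E=L_q(\mu)$ is
nonseparable. If $\Fp[F]$ is lattice isomorphic to $\Fp[E]$, then $F$ has no type
greater than $q$ and $F^*$ has no type greater than $q'$. In particular, if
$F=L_r(\nu)$ with $1<r<\infty$, then $r=q$.
\end{proposition}

\begin{proof}
Fix $n$. We first find unit vectors $x_\gamma\in E$ and $u_\gamma\in E^*$,
$\gamma<\omega_1$, such that $u_\gamma(x_\gamma)=1$, the family $(u_\gamma)$ is
weak* null, and
\begin{equation}\label{est}
\Big\|\sum_{\gamma\in A}x_\gamma\Big\|\leq2n^{1/q},\qquad
\Big\|\sum_{\gamma\in A}u_\gamma\Big\|\leq2n^{1/q'}\qquad(|A|\leq n).
\end{equation}
By Maharam's theorem (see \cite[Chapter 5]{Lacey}), $E$ is isometric to an
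$\ell_q$-sum of one-dimensional spaces and spaces of the form
$L_q([0,1]^\kappa)$. Being nonseparable, $E$ contains a $1$-complemented
isometric copy of $\ell_q(\omega_1)$ or of $L_q([0,1]^{\omega_1})$. Composing
functionals with the projection, we see that it is enough to treat these two
spaces.

In $\ell_q(\omega_1)$ we take the unit vectors and their coordinate functionals.
In $L_q([0,1]^{\omega_1})$, let $\xi_\gamma$ be a function of the coordinate
$\gamma$ which takes each of the values $\pm1$ with probability $t/2$ and is zero
otherwise. Put $x_\gamma=t^{-1/q}\xi_\gamma$ and $u_\gamma=t^{-1/q'}\xi_\gamma$. The
family $(u_\gamma)$ is weak* null, because the $\xi_\gamma$ have mean zero and the
functions of finitely many coordinates are dense. If $|A|\leq n$, the
probability that at least two of the $\xi_\gamma$, $\gamma\in A$, are nonzero is at
most $n^2t^2$. So
\[
\int\Big|\sum_{\gamma\in A}\xi_\gamma\Big|^\rho\leq nt+n^{\rho+2}t^2
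\qquad(\rho=q,q'),
\]
which gives \eqref{est} for small $t$.

By Lemma \ref{comp} there are mutually inverse admissible maps $\Phi:E^*\to F^*$
and $\Psi:F^*\to E^*$ which increase norms by a factor of at most $C$, where $C$
does not depend on $n$. The family $w_\gamma=\Phi u_\gamma$ is weak* null, and
$1/C\leq\|w_\gamma\|\leq C$.

Suppose that $F$ has type $s$, with $K$ as above. Put $c=1/(2C)$ and choose
$y_\gamma\in B_F$ with $w_\gamma(y_\gamma)\geq c$. Apply Lemma \ref{free} to
$(u_\gamma)$ and $f_\gamma=\delta_{y_\gamma}\circ\Phi$, with $\varepsilon=c/4$.
Choose signs such that $y=\sum_j\sigma_jy_{\gamma_j}$ has norm at most $Kn^{1/s}$
and $J=\{j:\sigma_j=1\}$ has at least $n/2$ elements. For
$u=\sum_{j\in J}u_{\gamma_j}$ we have $f_{\gamma_j}(u)\geq c-\varepsilon$ if
$j\in J$, and $|f_{\gamma_j}(u)|\leq\varepsilon$ otherwise. Thus
\[
cn/4\leq c|J|-n\varepsilon\leq(\Phi u)(y)\leq2CKn^{1/q'+1/s}.
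\]
As $n$ is arbitrary, $s\leq q$.

Suppose next that $F^*$ has type $s$, with constant $K$. Apply Lemma \ref{free} to
$(w_\gamma)$ and $f_\gamma=\delta_{x_\gamma}\circ\Psi$, with $\varepsilon=1/2$, and
note that $f_\gamma(w_\gamma)=1$. Choose signs such that
$w=\sum_j\sigma_jw_{\gamma_j}$ has norm at most $CKn^{1/s}$ and
$J=\{j:\sigma_j=1\}$ has at least $n/2$ elements. Then
\[
n/4\leq\sum_{j\in J}f_{\gamma_j}(w)
=(\Psi w)\Big(\sum_{j\in J}x_{\gamma_j}\Big)\leq2C^2Kn^{1/s+1/q},
\]
and so $s\leq q'$.

Finally, let $F=L_r(\nu)$. We have shown that $\min(2,r)\leq q$ and
$\min(2,r')\leq q'$, which means that $q$ lies between $2$ and $r$. The space $F$
has the same density character as $E$, so we may exchange their roles and
conclude that $r$ lies between $2$ and $q$. Hence $r=q$.
\end{proof}

\end{document}
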